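\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Perfect Powers in Recurrences and a Local-Global Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
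\maketitle

\begin{abstract}
We study whether congruences can decide if a linear recurrence contains a perfect power. Fix a characteristic polynomial of degree $r\geq 2$ with distinct nonzero roots. We show that the number of sequences with initial terms at most $T$ which contain a square is asymptotic to $cT^{r-1/2}$, and that the same formula counts the sequences which contain a square to every modulus. Thus the local-global principle for squares holds for $100\%$ of the locally soluble sequences. This is unconditional when the Galois group has an abelian subgroup of index at most $4$, and in particular for $r\leq 3$. No dominant root is needed, and the result extends to sums of $S$-units. For arbitrary Galois groups and arbitrary exponents we obtain a power saving. As applications, we prove an asymptotic formula for the number of integers of the form $x^2-Dy^4$, and we show that only $O(X^{5/6})$ integers of absolute value at most $X$ are of the form $\tau(p^4)$.
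\end{abstract}

\section{Introduction and Statement of Results}

Let $\tau(n)$ be the $n$-th coefficient of the weight $12$ cusp form
\[ \Delta(z)=q\prod_{n=1}^\infty(1-q^n)^{24},\qquad q=e^{2\pi i z}. \]
Lehmer's question of whether $\tau(n)$ can vanish has grown into the problem of deciding which integers are coefficients of a given newform. Murty, Murty and Shorey \cite{MMS} proved that $\tau$ takes each odd value finitely often. Explicit omitted values were found by Balakrishnan, Craig, Ono and Tsai \cite{BCOT}, by Dembner and Jain \cite{DJ}, and by Bennett, Gherga, Patel and Siksek \cite{BGPS}. Recently, Angdinata et al.\ \cite{Axiom} deduced from the $abc$ Conjecture that $|\tau(n)|$ misses almost all primes.

One of the two hard cases in these works is the equation $\tau(p^4)=\alpha$, which gives an integer point on $Y^2=5X^{22}+4\alpha$. Dembner and Jain turn such a point into an $11$-th power in a sequence of Fibonacci type $(aF_n+bL_n)$, where $F_n$ and $L_n$ are the Fibonacci and Lucas numbers. They dispose of many such sequences by congruences alone. The obstruction they identify in the other cases is an actual power, possibly at a negative index. Is this the only way in which congruences can fail?

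This question is the analogue for perfect powers of Skolem's conjecture on exponential equations \cite{Skolem}. To make it precise, fix a monic polynomial $\chi\in\bbZ[X]$ of degree $r\geq2$ with distinct nonzero roots. Each $a\in\bbZ^r$ is the vector of initial terms of a unique rational sequence $(x_n)_{n\in\bbZ}$ with characteristic polynomial $\chi$. Write $|a|$ for the maximum norm. Among the vectors with $|a|\leq T$, let
\begin{itemize}
\item $\cG_d(T)$ be the set of those for which some $x_n$ is the $d$-th power of a rational number;
\item $\cL_d(T)$ be the set of those for which, given any squarefree $M$ prime to $\chi(0)$, some $x_n$ is congruent to a $d$-th power modulo $M$.
\end{itemize}
We count $0$ as a power. Clearly $\cG_d(T)\subseteq\cL_d(T)$. Our main result says that for $d=2$ the two sets almost coincide. It involves the following condition on a Galois number field $K$:
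\begin{equation}\label{H}
\Gal(K/\bbQ)\text{ has an abelian subgroup of index at most }4.\tag{H}
\end{equation}
The splitting field of $\chi$ satisfies \eqref{H} if $r\leq3$, if $r=4$ and the group is not $S_4$, and for any $r$ if the group is abelian or dihedral.

\begin{theorem}\label{thm:squares}
If the splitting field of $\chi$ satisfies \eqref{H}, then there is a constant $c>0$ such that
\[ \#\cG_2(T)\sim\#\cL_2(T)\sim c\,T^{r-1/2}\qquad\text{as }T\to\infty. \]
In particular, $100\%$ of the sequences which contain a square to every modulus contain a square.
\end{theorem}

The constant is given in \eqref{eq:constant}. Note that the proportion is taken inside $\cL_2(T)$, which is itself very sparse. For other exponents and other Galois groups, we show that congruences succeed outside a set with a power saving.

\begin{theorem}\label{thm:powers}
For every $\chi$ as above and every $d\geq2$, there is a $\delta>0$ such that $\#\cL_d(T)\ll T^{r-\delta}$. If the splitting field of $\chi$ satisfies \eqref{H}, then one can take $\delta=1/3$.
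\end{theorem}

These theorems apply to the hyperelliptic curves which motivated the question.

\begin{theorem}\label{thm:curves}
Let $D$ be a positive integer which is not a square. Then the following are true.
\begin{enumerate}
\item The number of integers $\alpha$ with $|\alpha|\leq X$ for which $x^2-Dy^4=\alpha$ has an integer solution is asymptotic to
\[ \frac{(2+\sqrt2)\,\Gamma(1/4)^2}{12\sqrt{\pi}\,D^{1/4}}\,X^{3/4}. \]
\item For fixed $d\geq2$, the equation $x^2-Dy^{2d}=\alpha$ has an integer solution for only $O(X^{5/6})$ integers $\alpha$ with $|\alpha|\leq X$.
\item Fix $k\geq2$. Let $f$ range over all newforms of weight $2k$ with integer coefficients, trivial character and any level, and let $p$ range over the primes not dividing the level. Then $a_f(p^4)$ takes only $O(X^{5/6})$ values in $[-X,X]$. In particular, $|\tau(p^4)|$ misses almost all primes.
\end{enumerate}
\end{theorem}

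Our last theorem contains the first two, and replaces the single exponent $n$ by any number of exponents. Let $E$ be a product of number fields with $\dim_\bbQ E=r\geq2$, and identify $E$ with $\bbQ^r$ by choosing a basis. Let $K$ be the field generated by the images of the $r$ homomorphisms $\sigma_1,\dots,\sigma_r\colon E\to\overline{\bbQ}$. Let $\Gamma\subset E^\times$ be a finitely generated group, and let $\Sigma$ be a finite set of primes containing those which divide a denominator of a vector in $\Gamma$. For $a\in\bbZ^r$, consider the equation
\begin{equation}\label{eq:main}
a\cdot\gamma=z^d,\qquad \gamma\in\Gamma,\ z\in\bbQ,
\end{equation}
where the dot is the usual scalar product. Call it \emph{locally soluble} if, for every finite set of primes outside $\Sigma$, there is a single $\gamma\in\Gamma$ such that $a\cdot\gamma$ is a $d$-th power modulo each of them. From now on, $\cG_d(T)$ and $\cL_d(T)$ denote the sets of $a$ with $|a|\leq T$ for which \eqref{eq:main} is soluble and locally soluble, respectively.

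\begin{theorem}\label{thm:general}
With this notation, the following are true.
\begin{enumerate}
\item If $K$ satisfies \eqref{H}, then $\#\cG_2(T)\sim\#\cL_2(T)\sim c\,T^{r-1/2}$ for some $c>0$.
\item For every $d\geq2$ we have $\#\cL_d(T)\ll T^{r-\delta}$ for some $\delta>0$. If $K$ satisfies \eqref{H}, then one can take $\delta=1/3$.
\end{enumerate}
\end{theorem}

To recover Theorems \ref{thm:squares} and \ref{thm:powers}, take $E=\bbQ[\theta]/(\chi(\theta))$ with basis $1,\theta,\dots,\theta^{r-1}$, and take $\Gamma=\langle\theta\rangle$, so that $a\cdot\theta^n=x_n$. The choice $E=\bbQ^3$ gives equations such as $a_12^m+a_23^n+a_3=z^2$, for which no general finiteness theorem appears to be known.

Most earlier work on powers in recurrences treats one sequence at a time. Peth\H{o} \cite{Petho} and Shorey and Stewart \cite{SS} proved finiteness for nondegenerate binary sequences, Corvaja and Zannier \cite{CZ} treated sequences with a dominant root, and Bugeaud, Mignotte and Siksek \cite{BMS} found all powers among the $F_n$ and $L_n$. The published result closest to ours is due to Bert\'ok and Hajdu \cite{BH}. They showed that a purely exponential equation with fixed bases is ruled out by a congruence for almost every value of its constant term, using the moduli with small Carmichael function from \cite{EPS}. We start from the same idea, which also underlies Poonen's heuristic for the Brauer-Manin obstruction on curves \cite{Poonen}. The new difficulty is that we must make the sieve sharp enough to detect the true solutions and nothing else.

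A proof of Vojta's inequality on curves, and hence of $abc$, has recently been announced by OpenAI (see the discussion in \cite{Eff}). We do not use it, nor any other bound for the size of solutions. Such bounds concern $\cG_d(T)$, and do not bound $\cL_d(T)$.

We should also say what is not proved here. We do not establish the local-global principle for every individual sequence, and for $d\geq3$ we obtain only upper bounds. Without \eqref{H}, our asymptotic formula depends on the Generalized Riemann Hypothesis (see the remark after Lemma \ref{lem:smooth}). The method says nothing about the other hard case $\tau(p^2)=\alpha$, or about Lehmer's question itself.

In Section \ref{sec:prelim}, we find many primes $p$ for which $p-1$ divides one integer $N=T^{o(1)}$. Modulo these primes, $\Gamma$ has only $T^{o(1)}$ classes, so we may treat them separately. In Section \ref{sec:sieve}, we prove a sieve inequality for one class and deduce Theorem \ref{thm:powers}. In Section \ref{sec:proof}, we prove Theorem \ref{thm:squares}. We show that a class contributes $o(T^{r-1/2})$ unless, modulo many of our primes, it is parallel to a small integer vector. The quadratic large sieve then reduces the problem to vectors of bounded size, and Kummer theory removes those which do not come from $\Gamma$. Section \ref{sec:apps} contains the proof of Theorem \ref{thm:curves}.

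\section{Preliminaries}\label{sec:prelim}

Throughout, implied constants may depend on $E$, its basis, $\Gamma$, $\Sigma$ and $d$.

\subsection{Reduction Modulo Primes}

Enlarging $\Sigma$ enlarges $\cL_d(T)$ and does not change $\cG_d(T)$. So we may assume that for $p\notin\Sigma$, the matrix formed by the images of our basis under the $\sigma_i$ is integral and invertible at all primes above $p$, and that the $\sigma_i(\gamma)$ are units there for all $\gamma\in\Gamma$. Then each $\gamma\in\Gamma$ reduces to a \emph{nonzero} vector in $\bbF_p^r$, and this vector depends only on the image of $\gamma$ in a finite quotient of $\Gamma$. If $p$ splits completely in $K$ and $p-1\mid N$, then it depends only on the class of $\gamma$ in $\Gamma/\Gamma^N$. Note that $\#(\Gamma/\Gamma^N)\leq N^{O(1)}$.

Let $v\in\bbZ^r$ be primitive. We say that $\gamma$ is \emph{parallel to $v$ modulo $p$} if $\gamma\equiv sv\pmod p$ for some $s\in\bbF_p^\times$. Equivalently, all $2\times2$ minors formed from $\gamma$ and $v$ vanish modulo $p$.

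\subsection{Primes with a Small Common Period}

We use the following form of the Bombieri-Vinogradov theorem.

\begin{theorem}[Murty and Murty \cite{MM}]\label{thm:MM}
Let $F/\bbQ$ be a finite Galois extension with group $G$, and let $C\subseteq G$ be a conjugacy class. Suppose that $C$ meets an abelian subgroup of index $n$. Let $\pi_C(x;q)$ count the primes $p\leq x$ with $p\equiv1\pmod q$ and Frobenius class $C$. Then for $\vartheta<1/\max(n-2,2)$ and any $A>0$,
\[ \sum_{\substack{q\leq x^{\vartheta}\\ F\cap\bbQ(\zeta_q)=\bbQ}}\left|\pi_C(x;q)-\frac{\#C}{\#G}\frac{\pi(x)}{\varphi(q)}\right|\ll\frac{x}{(\log x)^A}. \]
\end{theorem}

Our moduli $q$ will have only large prime factors, so the condition $F\cap\bbQ(\zeta_q)=\bbQ$ will be automatic.

\begin{definition}\label{def:exponent}
A set of primes has \emph{exponent} $B>0$ if there is a $u>1$ with the following property. For every large $y$, with $P=y^u$, there are an integer $N\leq e^{O(y)}$ and a subset $\cP$ contained in $(P/2,P]$ such that
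\[ \#\cP\geq yP^B\qquad\text{and}\qquad p-1\mid N\ \text{ for all }p\in\cP. \]
\end{definition}

Since $\#\cP\leq P$, we always have $B<1$ and $u\geq1/(1-B)$. The next lemma is Prachar's pigeonhole argument \cite{Prachar}; see also \cite{APR}.

\begin{lemma}\label{lem:prachar}
The primes with a given Frobenius class in a finite Galois extension of $\bbQ$ have a positive exponent. Moreover, one can arrange that $\#\cP\geq y^2$.
\end{lemma}

\begin{proof}
Choose $\vartheta>0$ as in Theorem \ref{thm:MM}, and put $u=3/\vartheta$. Let $q$ range over the products of three distinct primes in $(y/2,y]$. Then $\sum1/\varphi(q)\gg(\log P)^{-3}$. By Theorem \ref{thm:MM}, there are $\gg P(\log P)^{-4}$ pairs $(p,q)$ such that $p\in(P/2,P]$ lies in the given class and $q\mid p-1$. The integer $k=(p-1)/q$ is at most $8P/y^3$. So some value of $k$ occurs for $\gg y^3(\log P)^{-4}$ distinct primes $p$. Take these as $\cP$, and take $N=k\prod_{\ell\leq y}\ell$, where $\ell$ is prime. Then $\#\cP\geq y^2=yP^{1/u}$ for large $y$.
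\end{proof}

For Theorem \ref{thm:squares} we need an exponent strictly larger than $1/2$. This is the only place where \eqref{H} is used. The argument is the usual one for smooth shifted primes; compare \cite{Pomerance}.

\begin{lemma}\label{lem:smooth}
If a Galois number field $F$ satisfies \eqref{H}, then the primes which split completely in $F$ have an exponent $B>1/2$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:MM} applies to $C=\{1\}$ with any $\vartheta<1/2$. Fix a small $\delta\in(0,1/10)$, and define $P$ by $y=P^{1/2-\delta}$. Let $q$ range over the products of two distinct primes in $(\sqrt y/2,\sqrt y]$, and put $\omega=\sum1/\varphi(q)\asymp(\log P)^{-2}$. The number of pairs $(p,q)$ such that $p\in(P/2,P]$ splits completely and $q\mid p-1$ is asymptotic to
\begin{equation}\label{eq:pairs}
\frac{\omega P}{2[F:\bbQ]\log P}.
\end{equation}
Suppose that $p-1$ has a prime factor $\ell>y$. Then $p-1=qs\ell$ with $s\leq4P^{2\delta}$. For given $q$ and $s$, the upper bound sieve \cite[Theorem 3.12]{HR} allows
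\[ \ll\frac{P}{\varphi(qs)\log^2(P/qs)}\ll\frac{P}{\varphi(q)\varphi(s)\log^2P} \]
primes $\ell$, with an absolute constant. Summing over $q$ and $s$ gives $O(\delta\omega P/\log P)$ such pairs for large $P$. If $\delta$ is small, this is less than half of \eqref{eq:pairs}.

Each $p$ belongs to $O(1)$ pairs. So there are $\gg P(\log P)^{-3}$ split primes in $(P/2,P]$ for which $p-1$ has no prime factor above $y$. Each such $p-1$ divides
\[ N=\prod_{\ell\leq y}\ell^{\lfloor\log P/\log\ell\rfloor}\leq P^{\pi(y)}=e^{O(y)}. \]
Hence every positive $B<1/2+\delta$ is an exponent.
\end{proof}

\begin{remark}
Under the Generalized Riemann Hypothesis for Dedekind zeta functions, each term in Theorem \ref{thm:MM} is $O(x^{1/2}\log x)$, by \cite{LO}. In that case Lemma \ref{lem:smooth}, and therefore all of our results, hold without \eqref{H}.
\end{remark}

Suppose that a set of primes of exponent $B$, all split completely in $K$, has been chosen. By the \emph{data at scale $Y$} we mean the objects $\cP,P,N$ of Definition \ref{def:exponent} for
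\[ y=\log Y/\log\log Y. \]
We will use the following facts as $Y\to\infty$.
\begin{enumerate}
\item[(a)] The group $\Gamma/\Gamma^N$ has $Y^{o(1)}$ elements.
\item[(b)] A nonzero integer of size $Y^{O(1)}$ has $O(y)$ prime factors in $\cP$.
\item[(c)] Let $\cP'\subseteq\cP$ satisfy $\#\cP'\gg\#\cP$, let $1\leq Q\leq Y^{O(1)}$, and put $j=\lfloor\log Q/\log P\rfloor$. Then $j=O(y)$ and $4^j=Y^{o(1)}$. The products of $j$ distinct primes of $\cP'$ are at most $Q$, and there are at least $Q^BY^{-o(1)}$ of them.
\end{enumerate}
These hold because $e^{O(y)}=Y^{o(1)}$ and $\log P\asymp\log\log Y$. For the last assertion, note that for $j\geq1$ the number of products is at least $(\#\cP'/j)^j\geq P^{Bj}e^{-O(y)}$.

For $\gamma\in\Gamma$, put
\[ \cS_\gamma=\{a\in\bbZ^r: a\cdot\gamma\text{ is a $d$-th power modulo every }p\in\cP\}. \]
This set depends only on the class of $\gamma$ in $\Gamma/\Gamma^N$. At every scale, the sets $\cS_\gamma$ cover $\cL_d(T)$.

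\section{Sieve Estimates}\label{sec:sieve}

Let $\cP$ be a set of primes in $(P/2,P]$, and suppose that a nonzero vector $c_p\in\bbF_p^r$ is given for each $p\in\cP$. If $q$ is a product of distinct primes of $\cP$, choose $c_q\in\bbZ^r$ congruent to $c_p$ modulo each $p\mid q$. Define
\[ \Lambda_q=\bbZ c_q+q\bbZ^r,\qquad\lambda(q)=\min\{|\xi|:\xi\in\Lambda_q,\ \xi\neq0\}. \]
The following second moment estimate is in the spirit of the square sieve \cite{HB84}. What matters is that it improves as $\lambda(q)$ grows. In this lemma only, we allow $r=1$.

\begin{lemma}\label{lem:sieve}
Suppose that every $p\in\cP$ is $1$ modulo $d$, and let $b_p\in\bbF_p$ be arbitrary. Let $1\leq V\leq T$. Let $\cQ$ be a set of $R\geq1$ integers $q\leq Q$, each a product of $j$ distinct primes of $\cP$, and each with $\lambda(q)\geq V$. Let $Z$ be the number of $a\in\bbZ^r$ with $|a|\leq T$ such that $a\cdot c_p+b_p$ is a $d$-th power in $\bbF_p$ for all $p\in\cP$. Then
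\[ Z\ll_r\frac{T^r}{R}+\frac{4^jT^{r-1}Q}{V}. \]
\end{lemma}

\begin{proof}
Let $\psi_p$ be a character of $\bbF_p^\times$ of order $d$, extended by $\psi_p(0)=1$. Put $\Psi_q(a)=\prod_{p\mid q}\psi_p(a\cdot c_p+b_p)$. Then $\Psi_q(a)=1$ for every $a$ counted by $Z$. The function $W(x)=\prod_i(\sin x_i/x_i)^2$ is nonnegative on $\bbR^r$ and is $\gg1$ on $[-1,1]^r$. Its Fourier transform is bounded and is supported in $[-1,1]^r$. We have
\begin{equation}\label{eq:second}
ZR^2\ll\sum_{q,q'\in\cQ}\ \sum_{a\in\bbZ^r}W(a/T)\Psi_q(a)\overline{\Psi_{q'}(a)}.
\end{equation}

Fix $q,q'$, and put $g=\gcd(q,q')$ and $n=qq'/g^2$. Since $|\psi_p|=1$ everywhere, the common primes cancel. Hence $\Psi_q(a)\overline{\Psi_{q'}(a)}=\Phi(a\cdot c_n)$ for a function $\Phi$ on $\bbZ/n\bbZ$ which is a product of translates of the $\psi_p$ and their conjugates. The mean of $\psi_p$ is $1/p$. By the evaluation of Gauss sums, its other normalized Fourier coefficients have size at most $(\sqrt p+1)/p$. Therefore
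\[ |\widehat\Phi(0)|=1/n,\qquad|\widehat\Phi(t)|\leq4^jn^{-1/2}\ \text{ for all }t. \]
Expand $\Phi$ in additive characters and apply Poisson summation. The vector $c_n$ has order $n$ modulo $n\bbZ^r$. So, for $0\leq t<n$ and $h\in\bbZ^r$, the vectors $nh-tc_n$ run over $\Lambda_n$ exactly once. The inner sum in \eqref{eq:second} is thus
\begin{equation}\label{eq:poisson}
\ll T^r\left(\frac1n+\frac{4^j}{\sqrt n}\,\#\{\xi\in\Lambda_n:0<|\xi|\leq n/T\}\right).
\end{equation}

Let $\lambda_1\leq\dots\leq\lambda_r$ be the successive minima of $\Lambda_n$. They are at most $n$, and $\det\Lambda_n=n^{r-1}$. So Minkowski's second theorem gives $\lambda_1\cdots\lambda_i\gg n^{i-1}$. Suppose that exactly $i$ of the minima are at most $n/T$. The count in \eqref{eq:poisson} is zero if $i=0$, and is $\ll(n/T)^i/(\lambda_1\cdots\lambda_i)$ otherwise. In every case it is
\[ \ll\frac{n}{T\min(\lambda(n),T)}. \]
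Since $\Lambda_n\subseteq\Lambda_{q/g}$ and $g\Lambda_{q/g}\subseteq\Lambda_q$, we have $\lambda(n)\geq V/g$. Also $\sqrt n\leq Q/g$. Hence \eqref{eq:poisson} is
\[ \ll T^r/n+4^jT^{r-1}Q/V. \]
Finally, for fixed $q$ the integer $n$ determines $q'$, so $\sum_{q'}1/n\leq\prod_{p\in\cP}(1+1/p)\ll1$. Substituting in \eqref{eq:second} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers} and Theorem \ref{thm:general} part (2)]
By Lemma \ref{lem:prachar}, the primes which split completely in $K(\zeta_d)$ have an exponent $B>0$. If $K$ satisfies \eqref{H}, then so does $K(\zeta_d)$, because the preimage of an abelian subgroup of $\Gal(K/\bbQ)$ is abelian. In that case Lemma \ref{lem:smooth} allows $B>1/2$.

Take the data at scale $T$. For each class $\gamma$, apply Lemma \ref{lem:sieve} with $c_p=\gamma\bmod p$, $b_p=0$, $V=1$, and the products from (c) for $Q=T^{1/(1+B)}$. Summing over the classes by (a), we obtain
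\[ \#\cL_d(T)\leq T^{r-B/(1+B)+o(1)}. \]
If $B>1/2$, then $B/(1+B)>1/3$.
\end{proof}

To save more than $T^{1/2}$, we need $\lambda(q)$ to be almost as large as $\sqrt q$. This holds for most $q$ unless the vectors $c_p$ have a special form. For primitive $v\in\bbZ^r$, let $\cP_v$ be the set of $p\in\cP$ for which $c_p$ is parallel to $v$.

\begin{lemma}\label{lem:generic}
For each $\varepsilon\in(0,1/2)$ there is a $\rho>0$ with the following property. Let $P$ and $j$ be large in terms of $\varepsilon$, with $\#\cP\geq2j$. Suppose that $\#\cP_v\leq\rho\,\#\cP$ for all primitive $v$ with $|v|\leq P^{j/2}$. Then at least half of the products $q$ of $j$ distinct primes of $\cP$ satisfy $\lambda(q)\geq P^{(1/2-\varepsilon)j}$.
\end{lemma}

\begin{proof}
Let $q_0$ be a product of distinct primes of $\cP$. Up to sign, at most one primitive $v$ with $2|v|^2<q_0$ is parallel to $c_p$ for all $p\mid q_0$. Indeed, the minors formed from two such vectors are multiples of $q_0$ of absolute value less than $q_0$. When this vector exists, call it $v(q_0)$.

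Suppose that $\Lambda_q$ contains a vector $\xi$ with $0<|\xi|<P^{(1/2-\varepsilon)j}$. Write $\xi=gv$ with $g\geq1$ and $v$ primitive. Every prime of $q$ either divides $g$ or lies in $\cP_v$. Let $j_1$ be the number which divide $g$, and let $j_0$ be the least integer with $(P/2)^{j_0}>2|v|^2$. For large $P$ and $j$,
\[ j_0+j_1\leq1+\frac{\log(2|\xi|^2)}{\log(P/2)}\leq(1-\varepsilon)j. \]
So $q$ has a divisor $q_0$ with $j_0$ prime factors such that $v=\pm v(q_0)$, and at least $\varepsilon j$ other primes of $q$ lie in $\cP_{v(q_0)}$.

Now draw the $j$ primes of $q$ at random, without replacement. There are at most $3^j$ ways to specify the positions of the primes of $q_0$ and of these other primes. Once $q_0$ is drawn, $v(q_0)$ is determined, and $|v(q_0)|\leq P^{j/2}$. The other primes then all lie in $\cP_{v(q_0)}$ with probability at most $(2\rho)^{\varepsilon j}$. It suffices to choose $\rho$ with $3(2\rho)^\varepsilon\leq1/2$.
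\end{proof}

For the special classes we use Heath-Brown's quadratic large sieve \cite[Theorem 1]{HB95}. For any complex numbers $\beta_q$ and any $\varepsilon>0$, it gives
\begin{equation}\label{eq:HB}
\sum_{m\leq M}\Bigl|\sum_{q\leq M}\beta_q\legendre{m}{q}\Bigr|^2\ll_\varepsilon M^{1+\varepsilon}\sum_{q\leq M}|\beta_q|^2,
\end{equation}
where $m$ and $q$ are positive and squarefree, and $q$ is odd. (Heath-Brown takes both variables odd. For even $m$, absorb $\legendre{2}{q}$ into $\beta_q$.) We apply it as in Linnik's work on the least nonresidue \cite{Linnik}.

\begin{lemma}\label{lem:kernels}
Take the data at scale $Y$ for a set of primes of exponent $B>1/2$. Fix $\rho,C>0$. Let $\cP'\subseteq\cP$ satisfy $\#\cP'\geq\rho\,\#\cP$, let signs $s_p=\pm1$ be given, and let $1\leq M\leq Y^2$. Then at most $M^{1-B}Y^{o(1)}$ positive squarefree $m\leq M$ satisfy $\legendre{m}{p}=s_p$ for all but at most $Cy$ primes $p\in\cP'$.
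\end{lemma}

\begin{proof}
Let $\cQ$ be the set of products from (c) for $Q=M$, and let $R=\#\cQ\geq M^BY^{-o(1)}$. Put $\beta_q=\prod_{p\mid q}s_p$ for $q\in\cQ$, and $\beta_q=0$ otherwise. For $m$ as in the statement, the proportion of $q\in\cQ$ divisible by an exceptional prime is at most
\[ Cyj/\#\cP'\ll y^{1-Bu}. \]
This tends to zero, because $Bu\geq B/(1-B)>1$. So for large $Y$, the inner sum in \eqref{eq:HB} is at least $R/2$. The number of such $m$ is therefore $\ll_\varepsilon M^{1+\varepsilon}/R$.
\end{proof}

\section{Proof of Theorem \ref{thm:squares}}\label{sec:proof}

In this section $d=2$ and $K$ satisfies \eqref{H}. By Lemma \ref{lem:smooth}, the primes which split completely in $K$ have an exponent $B>1/2$, which we fix.

\begin{definition}
A vector $w\in\bbZ^r$ is \emph{reduced} if $w=mv$, where $v$ is primitive and $m$ is positive and squarefree. A reduced vector is \emph{genuine} if $t^2w\in\Gamma$ for some $t\in\bbQ^\times$. We put
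\[ \cA(w;T)=\{a\in\bbZ^r:|a|\leq T,\ a\cdot w\text{ is a nonzero square}\}. \]
\end{definition}

Thus $a\in\cA(w;T)$ means that $|a|\leq T$ and $a\cdot v=ml^2$ for an integer $l\geq1$. Every nonzero rational vector is a square multiple of a unique reduced vector, so genuine vectors exist. If $w$ is genuine, then $\cA(w;T)\subseteq\cG_2(T)$. We will prove Theorem \ref{thm:general} part (1) with
\begin{equation}\label{eq:constant}
c=\sum_{w\text{ genuine}}\kappa(w),\qquad\kappa(w)=\frac12\int_{\substack{|x|\leq1\\x\cdot w>0}}\frac{dx}{\sqrt{x\cdot w}}.
\end{equation}
For example, for the sequences $(aF_n+bL_n)$ ordered by $\max(|a|,|b|)$, the genuine vectors are the $(F_n,L_n)$ with $n\in\bbZ$.

\begin{lemma}\label{lem:A}
Let $w=mv$ be reduced. Then the following are true.
\begin{enumerate}
\item If $|v|\leq T$, then $a\cdot v$ takes each value for $O(T^{r-1}/|v|)$ vectors with $|a|\leq T$. Consequently, $\#\cA(w;T)\ll T^{r-1/2}|w|^{-1/2}$.
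\item For fixed $w$, we have $\#\cA(w;T)\sim\kappa(w)T^{r-1/2}$. For a fixed reduced $w'\neq w$, the sets $\cA(w;T)$ and $\cA(w';T)$ have $O_{w,w'}(T^{r-1})$ common elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer vectors orthogonal to $v$ form a lattice of rank $r-1$ and determinant $\asymp|v|$. This lattice contains $r-1$ independent vectors $v_ie_{i'}-v_{i'}e_i$ of norm at most $|v|\leq T$, where the $e_i$ are the standard basis vectors. So it has $O(T^{r-1}/|v|)$ points of norm at most $2T$. Since $1\leq l\leq(rT|v|/m)^{1/2}$, this proves (1).

For (2), make a unimodular change of coordinates in which $a\cdot v$ is the first coordinate. The number of integer points in each slice $a\cdot v=ml^2$ of the cube equals the volume of the slice, up to $O_w(T^{r-2})$. The sum of these volumes over $l$ is $T^{r-1/2}$ times a Riemann sum for $\kappa(w)$. If $w'\neq w$ is proportional to $w$, the two sets are disjoint. Otherwise there are $O_{w,w'}(T)$ possible pairs $(a\cdot w,a\cdot w')$, and each arises $O(T^{r-2})$ times.
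\end{proof}

The next lemma lets us sieve inside $\cA(w;T)$ along lines.

\begin{lemma}\label{lem:lines}
Let $w=mv$ be reduced. Then the following are true.
\begin{enumerate}
\item Suppose that $\gamma\in\Gamma$ is not parallel to $v$ modulo any prime of a finite nonempty set $\cP'$ disjoint from $\Sigma$. Then there is an $h\in\bbZ^r$ with $h\cdot v=0$ and $0<|h|\leq|v|$ such that $h\cdot\gamma\not\equiv0\pmod p$ for at least $\#\cP'/r^2$ primes $p\in\cP'$.
\item Let $h\in\bbZ^r$ satisfy $h\cdot v=0$, and let $H\geq1$ be an integer with $H|h|\leq T$. For every $\cS\subseteq\bbZ^r$,
\[ \#(\cS\cap\cA(w;T))\leq\#\cA(w;2T)\cdot\max_{a\in\bbZ^r}\frac{\#\{t\in\bbZ:|t|\leq H,\ a+th\in\cS\}}{2H+1}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $p\in\cP'$, some minor $(v_ie_{i'}-v_{i'}e_i)\cdot\gamma$ is nonzero modulo $p$. Choosing the most frequent pair $(i,i')$ proves (1). For (2), note that if $a\in\cA(w;T)$ and $|t|\leq H$, then $a-th\in\cA(w;2T)$. Now count the pairs $(a-th,t)$ with $a\in\cS\cap\cA(w;T)$.
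\end{proof}

Three steps remain. First, we show that almost every locally soluble vector lies in some $\cA(w;T)$ with $|w|$ at most a small power of $T$.

\begin{proposition}\label{prop:large}
Fix $\eta>0$. All but $o(T^{r-1/2})$ elements of $\cL_2(T)$ lie in $\cA(w;T)$ for some reduced $w$ with $|w|\leq T^\eta$.
\end{proposition}

\begin{proof}
Since $B>1/2$, we can choose $\beta<1$ and $\varepsilon\in(0,1/2)$ with
\begin{equation}\label{eq:beta}
\beta B>1/2\qquad\text{and}\qquad\beta(1/2+\varepsilon)<1/2.
\end{equation}
Let $\rho$ be given by Lemma \ref{lem:generic}. Take the data at scale $T$, and put $Q=T^\beta$ and $j=\lfloor\log Q/\log P\rfloor$. Fix $\gamma\in\Gamma$, and put $c_p=\gamma\bmod p$. By (a), it suffices to show that $\cS_\gamma$ contains $O(T^{r-1/2-\delta})$ exceptions with $|a|\leq T$, uniformly in $\gamma$, for some $\delta>0$.

First, suppose that $\#\cP_v\leq\rho\,\#\cP$ for every primitive $v$ with $|v|\leq T^{1/2}$. By Lemma \ref{lem:generic} and (c), we can apply Lemma \ref{lem:sieve} with $R\geq T^{\beta B-o(1)}$ and $V=T^{\beta(1/2-\varepsilon)-o(1)}$. So the number of $a\in\cS_\gamma$ with $|a|\leq T$ is at most
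\[ T^{r-\beta B+o(1)}+T^{r-1+\beta(1/2+\varepsilon)+o(1)}. \]
This is small enough, by \eqref{eq:beta}.

Otherwise, fix one primitive $v_0$ with $|v_0|\leq T^{1/2}$ and $\#\cP_{v_0}>\rho\,\#\cP$. Only $O(T^{r-1})$ vectors have $a\cdot v_0=0$. Every other $a\in\cS_\gamma$ with $|a|\leq T$ satisfies $a\cdot v=ml^2$, where $v=\pm v_0$ and $m\leq rT^{3/2}$ is positive and squarefree. That is, $a\in\cA(mv;T)$. For $p\in\cP_{v_0}$, write $\gamma\equiv t_pv\pmod p$. Then $t_pml^2$ is a square modulo $p$, and so
\begin{equation}\label{eq:signs}
\legendre{m}{p}=\legendre{t_p}{p}\qquad\text{unless }p\mid ml.
\end{equation}
By (b), there are $O(y)$ exceptional primes. So for each sign of $v$, Lemma \ref{lem:kernels} leaves at most $M^{1-B}T^{o(1)}$ values of $m$ in $(M/2,M]$. By Lemma \ref{lem:A}, these account for at most
\[ M^{1-B}(M|v|)^{-1/2}T^{r-1/2+o(1)}\leq(M|v|)^{1/2-B}T^{r-1/2+o(1)} \]
vectors $a$. Summing over the powers $M$ of $2$ with $M|v|>T^\eta$, we find at most $T^{r-1/2-\eta(B-1/2)+o(1)}$ exceptions.
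\end{proof}

Second, we reduce to bounded $w$. The factor $T^{o(1)}$ above is now too large a loss, so we choose the primes according to the size of $w$.

\begin{proposition}\label{prop:middle}
Let $\eta=1/(3r+8)$. There is a $\delta>0$ such that the following holds whenever $Y$ is large and $Y\leq T^\eta$. The number of elements of $\cL_2(T)$ which lie in $\cA(w;T)$ for some reduced $w$ with $Y<|w|\leq2Y$ is $O(T^{r-1/2}Y^{-\delta})$.
\end{proposition}

\begin{proof}
Take the data at scale $Y$. Fix $\gamma\in\Gamma$, and put $c_p=\gamma\bmod p$. By (a), it suffices to prove that
\begin{equation}\label{eq:middle}
\sum_{Y<|w|\leq2Y}\#(\cS_\gamma\cap\cA(w;T))\leq T^{r-1/2}Y^{1/2-B+o(1)},
\end{equation}
uniformly in $\gamma$ and $T$. Write $w=mv$.

First, consider the $w$ with $\#\cP_v\leq\frac23\#\cP$. Lemma \ref{lem:lines} gives an $h$ orthogonal to $v$, with $|h|\leq2Y$, such that $h\cdot\gamma$ is nonzero modulo at least $\#\cP/(3r^2)$ primes of $\cP$. Put $H=\lfloor T/(2Y)\rfloor\gg Y^{3r+7}$. For any $a$, apply Lemma \ref{lem:sieve} in dimension one to the function $t\mapsto t(h\cdot\gamma)+a\cdot\gamma$. We use these primes, $V=1$, and the products from (c) for $Q=Y^{2r+4}$. As $B>1/2$, we get
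\[ \#\{|t|\leq H:a+th\in\cS_\gamma\}\leq(HQ^{-B}+Q)Y^{o(1)}\ll HY^{-r-2}. \]
By Lemmas \ref{lem:A} and \ref{lem:lines}, each such $w$ contributes $O(T^{r-1/2}Y^{-r-2})$. There are $O(Y^r)$ vectors $w$, so their total is acceptable.

Now consider the $w$ with $\#\cP_v>\frac23\#\cP$. Any two such vectors $v$ are parallel to each other modulo more than $\#\cP/3$ primes of $\cP$. Their minors have size at most $8Y^2$, so they vanish by (b). Hence there are at most two possibilities for $v$, and we fix one. If $a\in\cS_\gamma$ and $a\cdot v=ml^2$, then \eqref{eq:signs} holds for all $p\in\cP_v$.

If $l$ has fewer than $y$ prime factors in $\cP$, then (b) and Lemma \ref{lem:kernels} leave at most $Y^{1-B+o(1)}$ values of $m\leq2Y$. By Lemma \ref{lem:A}, they contribute at most $T^{r-1/2}Y^{1/2-B+o(1)}$.

For the other $l$, put $i=\lceil y\rceil$. For any $L$, the number of positive $l\leq L$ with at least $i$ prime factors in $\cP$ is at most
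\[ \frac{L}{i!}\Bigl(\sum_{p\in\cP}\frac1p\Bigr)^i\leq\frac{L}{i!}=LY^{-1+o(1)}. \]
Take $L=(rT|v|/m)^{1/2}$. By Lemma \ref{lem:A}, these $l$ contribute at most $T^{r-1/2}Y^{-3/2+o(1)}$ for each $m$, and at most $T^{r-1/2}Y^{-1/2+o(1)}$ in all. Since $B<1$, this proves \eqref{eq:middle}.
\end{proof}

Third, we remove the vectors which are not genuine. We need the following consequence of a theorem of Schinzel \cite[Theorem 2]{Schinzel}. Let $\nu$ be the number of roots of unity in $K$. Then for every $e\geq1$,
\begin{equation}\label{eq:schinzel}
\text{if $x\in K^\times$ is an $e$-th power in $K(\zeta_e)$, then $x^\nu$ is an $e$-th power in $K$.}
\end{equation}

\begin{proposition}\label{prop:fixed}
If $w$ is a fixed reduced vector which is not genuine, then
\[ \#(\cL_2(T)\cap\cA(w;T))=o(T^{r-1/2}). \]
\end{proposition}

\begin{proof}
Write $w=mv$. In this proof, constants may depend on $w$. Let $\widehat\Gamma=\Gamma\otimes\widehat\bbZ$ be the profinite completion of $\Gamma$. Reduction modulo $p\notin\Sigma$ extends continuously to $\widehat\Gamma$. Call $g\in\widehat\Gamma$ a \emph{witness} for $a$ if $a\cdot g$ is a square modulo every $p\notin\Sigma$. By compactness, every element of $\cL_2(T)$ has a witness. Call a set $U\subseteq\widehat\Gamma$ \emph{negligible} if only $o(T^{r-1/2})$ elements of $\cA(w;T)$ have a witness in $U$.

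\smallskip
\emph{Step 1. Suppose that there is a Frobenius class, in some finite Galois extension of $\bbQ$, whose large primes $p$ split completely in $K$ and have the property that no element of $U$ is parallel to $v$ modulo $p$. Then $U$ is negligible.}

Fix a large $y$, and take $\cP$ and $N$ from Lemma \ref{lem:prachar} for this class. At most $e^{O(y)}$ classes of $\Gamma/\Gamma^N$ meet $U$. For each such class $\gamma$, Lemma \ref{lem:lines} gives an $h$ such that $h\cdot\gamma$ is nonzero modulo at least $y^2/r^2$ primes of $\cP$. By the Chinese remainder theorem, the integers $t$ with $a+th\in\cS_\gamma$ form a periodic set of density at most $(2/3)^{y^2/r^2}$, with period independent of $a$. Apply the second part of Lemma \ref{lem:lines} with $H=\lfloor T/|v|\rfloor$. For $T$ large in terms of $y$, at most
\[ e^{O(y)}(2/3)^{y^2/r^2}\,T^{r-1/2} \]
elements of $\cA(w;T)$ have a witness in $U$. Since $y$ is arbitrary, $U$ is negligible.

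If $w$ is not invertible in $E$, then $\sigma_i(v)=0$ for some $i$. So no element of $\widehat\Gamma$ is parallel to $v$ modulo any $p\notin\Sigma$, and Step 1 with $U=\widehat\Gamma$ proves the proposition. From now on, assume that $w\in E^\times$. The homomorphism
\[ \pi\colon E^\times\to(K^\times)^{r-1},\qquad\pi(x)=\bigl(\sigma_i(x)/\sigma_1(x)\bigr)_{2\leq i\leq r}, \]
has kernel $\bbQ^\times$. Choose a group $\Omega$ of $S$-units of $K$, with $S$ finite, such that $\Omega^{r-1}$ contains $\pi(\Gamma)$ and $\pi(w)$. Extend $\pi$ to a map $\widehat\Gamma\to\widehat\Omega^{r-1}$.

\smallskip
\emph{Step 2. If $g\in\widehat\Gamma$ and $\pi(g)\neq\pi(w)$, then $g$ has a negligible open neighborhood.}

Let $\xi\neq1$ be a coordinate of $\pi(g)/\pi(w)$. The group $\widehat\Omega$ is the product of the roots of unity of $K$ and a free $\widehat\bbZ$-module. If $\xi$ is a root of unity, put $e=\nu$. Then $\xi\notin\widehat\Omega^e$ and $K(\zeta_e)=K$. Otherwise $\xi^\nu\neq1$, and we choose $e$ with $\xi^\nu\notin\widehat\Omega^e$. Let $U=g\widehat\Gamma^e$, choose $\gamma\in\Gamma\cap U$, and let $x\in\Omega$ be the corresponding coordinate of $\pi(\gamma)/\pi(w)$. An $S$-unit which is an $e$-th power in $K$ is an $e$-th power in $\Omega$. So in both cases $x$ is not an $e$-th power in $K(\zeta_e)$, using \eqref{eq:schinzel} in the second case.

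Let $F$ be the Galois closure of $K(\zeta_e,x^{1/e})$ over $\bbQ$. Choose an element of $\Gal(F/K(\zeta_e))$ which moves $x^{1/e}$, and take its conjugacy class in $\Gal(F/\bbQ)$. Each large prime $p$ of this class splits completely in $K(\zeta_e)$, and $x$ is not an $e$-th power modulo some prime $\mathfrak p$ of $K(\zeta_e)$ above $p$. Replacing $\gamma$ by another element of $U$ multiplies $x$ by an $e$-th power, so the result is never $1$ modulo $\mathfrak p$. Hence no element of $U$ is parallel to $v$ modulo $p$, and Step 1 applies.

\smallskip
\emph{Step 3. The elements with $\pi(g)=\pi(w)$.}

Suppose that there are such elements. The finitely generated group $\Omega^{r-1}/\pi(\Gamma)$ embeds in its completion, so $\pi(w)=\pi(\gamma_0)$ for some $\gamma_0\in\Gamma$. Put $\Gamma_0=\Gamma\cap\bbQ^\times$. Completion is exact, so the elements in question form the coset $\gamma_0\widehat\Gamma_0$. Let $\gamma_1,\dots,\gamma_s\in\Gamma$ represent $\gamma_0\Gamma_0$ modulo $\Gamma_0^2$. Then $\gamma_i=t_iw$ with $t_i\in\bbQ^\times$. Since $w$ is not genuine, no $t_i$ is a square.

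Given $\varepsilon>0$, choose primes $p_i>1/\varepsilon$ outside $\Sigma$ with $p_i\nmid m$ and $\legendre{t_i}{p_i}=-1$. Let $U_i$ be the set of $g\in\widehat\Gamma$ which are congruent modulo $p_i$ to a nonzero square times $\gamma_i$. These sets are open, and they cover $\gamma_0\widehat\Gamma_0$. Suppose that $a\cdot v=ml^2$ and that $a$ has a witness in $U_i$. Then $t_im^2l^2$ is a square modulo $p_i$, so $p_i\mid l$. By Lemma \ref{lem:A}, this happens for $O(\varepsilon T^{r-1/2})$ elements of $\cA(w;T)$.

By Step 2 and compactness, the complement of $\bigcup U_i$ is covered by finitely many negligible sets. (If no $g$ has $\pi(g)=\pi(w)$, we take $s=0$.) Since $s$ does not depend on $\varepsilon$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares} and Theorem \ref{thm:general} part (1)]
Fix a large $Y$. Let $\cG_2(T;Y)\subseteq\cG_2(T)$ be the union of the $\cA(w;T)$ over the genuine $w$ with $|w|\leq Y$, and let $c(Y)$ be the sum of the corresponding $\kappa(w)$. Lemma \ref{lem:A} gives $\#\cG_2(T;Y)\sim c(Y)T^{r-1/2}$.

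Apply Proposition \ref{prop:large} with $\eta=1/(3r+8)$. Apply Proposition \ref{prop:middle} at each of the scales $Y,2Y,4Y,\dots$ up to $T^\eta$. Apply Proposition \ref{prop:fixed} to the finitely many reduced $w$ with $|w|\leq Y$ which are not genuine. Together they give
\begin{equation}\label{eq:tail}
\limsup_{T\to\infty}\frac{\#(\cL_2(T)\setminus\cG_2(T;Y))}{T^{r-1/2}}\ll Y^{-\delta}.
\end{equation}
It follows that
\[ c(Y)\leq\liminf_{T\to\infty}\frac{\#\cG_2(T)}{T^{r-1/2}}\leq\limsup_{T\to\infty}\frac{\#\cL_2(T)}{T^{r-1/2}}\leq c(Y)+O(Y^{-\delta}). \]
The two middle terms do not depend on $Y$. So the nondecreasing function $c(Y)$ is bounded, and the series \eqref{eq:constant} converges to a positive number. Letting $Y\to\infty$ completes the proof.
\end{proof}

\begin{remark}
For $d\geq3$, the single element $\gamma=1$ already gives $\#\cG_d(T)\gg T^{r-1+1/d}$, and we expect this to be the order of $\#\cL_d(T)$. A proof along these lines would have to save more than $T^{1-1/d}$ in Proposition \ref{prop:large}. The exponent from Lemma \ref{lem:smooth} is only large enough for $d=2$.
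\end{remark}

\section{Applications to Hyperelliptic Curves and Newforms}\label{sec:apps}

As in \cite{DJ}, we pass from integer points to powers in recurrences. Let $\epsilon>1$ be a unit of norm $1$ in $\bbZ[\sqrt D]$. Take $E=\bbQ(\sqrt D)$ with the ordered basis $(\sqrt D,1)$, and take $\Gamma=\langle\epsilon\rangle$. Then $a\cdot\epsilon^n$ is the coefficient of $\sqrt D$ in $(a_1+a_2\sqrt D)\epsilon^n$, and \eqref{H} holds.

Suppose that $\alpha=x^2-Dy^{2d}$ with $0<|\alpha|\leq X$. We can write
\[ x+y^d\sqrt D=(a_1+a_2\sqrt D)\epsilon^n,\qquad\sqrt{|\alpha|}\leq|a_1+a_2\sqrt D|<\epsilon\sqrt{|\alpha|}. \]
Then $|a_1-a_2\sqrt D|\leq\sqrt{|\alpha|}$. Therefore
\begin{equation}\label{eq:reduction}
\alpha=a_1^2-Da_2^2\quad\text{for some }a\in\cG_d(T),\qquad T=\epsilon\sqrt X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Part (2) follows from \eqref{eq:reduction}, since Theorem \ref{thm:general} gives $\#\cG_d(T)\ll T^{5/3}$. For part (3), the Hecke relations give
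\[ \bigl(2a_f(p)^2-3p^{2k-1}\bigr)^2-5p^{2(2k-1)}=4a_f(p^4), \]
so we can apply part (2) with $D=5$ and $d=2k-1$.

It remains to prove part (1). Fix $W>0$, and consider the pairs of nonnegative integers $(x,y)$ with $y\leq WX^{1/4}$ and $|x^2-Dy^4|\leq X$. Summing over $y$ shows that their number is asymptotic to $A(W)X^{3/4}$, where $A(W)$ is the area of
\[ \{(x,y)\in\bbR^2:x\geq0,\ 0\leq y\leq W,\ |x^2-Dy^4|\leq1\}. \]
If two distinct pairs give the same value, then $y\neq y'$ and $(x-x')(x+x')=D(y^4-y'^4)$. By the divisor bound, there are $O_W(X^{1/2+o(1)})$ such coincidences. So these pairs represent $(A(W)+o(1))X^{3/4}$ distinct integers.

Next we bound the number of other represented integers. Fix a large $Y$. Suppose that the vector $a$ in \eqref{eq:reduction} lies in $\cG_2(T;Y)$. Then the integer $a\cdot\epsilon^{n'}$ is a square $y'^2$, for some $n'$ in a finite set depending only on $Y$ and $D$. Taking the norm of $(a_1+a_2\sqrt D)\epsilon^{n'}$ gives $\alpha=x'^2-Dy'^4$ with $y'^2\ll_Y\sqrt X$. So $\alpha$ has already been counted, provided that $W$ is large in terms of $Y$. Since $a$ determines $\alpha$, it follows from \eqref{eq:tail} that for such $W$ and large $X$, only $O(Y^{-\delta}X^{3/4})$ represented integers were missed.

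Letting $Y$ and $W$ tend to infinity, we see that the number of represented integers is asymptotic to $A(\infty)X^{3/4}$. Integrating over the level curves $x^2-Dy^4=\pm t$ for $0<t\leq1$, we find
\[ A(\infty)=\frac{2}{3D^{1/4}}\left(\int_0^\infty\frac{ds}{\sqrt{s^4+1}}+\int_1^\infty\frac{ds}{\sqrt{s^4-1}}\right)=\frac{2}{3D^{1/4}}\left(1+\frac1{\sqrt2}\right)\frac{\Gamma(1/4)^2}{4\sqrt\pi}. \]
This is the stated constant.
\end{proof}

\end{document}
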